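\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\C}{\mathcal C}
\newcommand{\V}{\mathcal V}
\newcommand{\N}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\bS}{\mathbb S}
\newcommand{\bI}{\mathbb I}
\newcommand{\T}{\mathsf T}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Bij}{\mathrm{Bij}}
\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\Beh}{\mathsf{Beh}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\reflect}{\mathsf{reflect}}
\newcommand{\reify}{\mathsf{reify}}
\newcommand{\dbr}[1]{\llbracket #1\rrbracket}
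\newcommand{\kto}{\rightsquigarrow}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ess}{ess}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[Normalisation-by-trace-evaluation for comodels]
{Linear equations, and normalisation-by-trace-evaluation for comodels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garner showed that, when the effects of a generative system are given by a
linear exponential monad, each trace can be reified as a canonical behaviour.
He left open whether this remains so for systems subject to equations, that
is, for comodels of an algebraic theory.

We prove that a finitary theory admits reification of all its bimodels, for
all linear exponential monads, if and only if it can be presented by equations
in which every variable occurs exactly once on each side. For co-affine monads
the exact condition is that no variable be repeated on either side. For
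generative systems over two or more letters, subject to equations with the same
variables on both sides, the first condition is necessary for the map from
behaviours to traces always to have any section at all.

We also weaken the hypothesis on the monad: all that is needed is an
associative natural splitting of coproducts of algebras. A non-degenerate monad
on sets is linear exponential precisely when it has such a splitting which is
idempotent, and we give an example with a splitting that is not linear
exponential.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{generative system} for a monad $\T$ and a finite alphabet $A$ is a map
$Z\to T(\Sigma_{a\in A}Z)$; it uses the effects of $\T$ to choose an output
token and a next state. Its states can be compared by their \emph{behaviours},
which record when each choice is made, or by their \emph{traces}, which do not.
Passing from the one to the other is a map $\reflect\colon\Beh\to\Tr$ between
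two final objects. In~\cite[\S7.3]{Garner}, Garner proves that if $\T$ is a
\emph{linear exponential monad}, then $\reflect$ has a canonical section
$\reify$. It is built from an abstract form of Jacobs'
\emph{hypernormalisation}~\cite{Jacobs}, and the idempotent
$\reify\circ\reflect$ is what he calls normalisation-by-trace-evaluation.

A generative system is a \emph{comodel}~\cite{PS}, in the Kleisli category of
$\T$, of the theory with one $A$-ary operation and no equations. To express
that a system may terminate, or that its outputs are exchangeable, one needs
equations. Whether normalisation survives their introduction, either as it
stands or in some subtler form, is left open in~\cite[\S7.6]{Garner}. The case
of stream processors is developed in~\cite{GarnerStream}, and
Yoshida~\cite{Yoshida} extends it to theories with several operations; but these
results too concern only free theories.

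The purpose of this paper is to determine which equations can be allowed. An
equation is \emph{linear} if no variable is repeated on either side, and
\emph{linear-regular} if, in addition, the two sides have the same variables.
We show in Theorem~\ref{thm:positive} that Garner's construction works for
every theory presented by linear-regular equations. If the monad is
\emph{co-affine}, as are those for probabilistic and non-deterministic choice
and for input, then it works for every theory presented by linear equations.
In both cases, states may also carry an output in any $\T$-algebra $O$.

Our main result, Theorem~\ref{thm:main}, is that both classes of theories are
exactly right. What the construction does is to turn each comodel in the
category of $\T$-algebras into a comodel in the Kleisli category, with the same
states and the same traces. We prove that if this can be done for all linear
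exponential monads, in any way whatever, then the theory is linear-regular; and
that if it can be done for all co-affine ones, then the theory is linear. No
hypothesis is placed on the finitary theory, and no naturality on the
construction.

One may ask for less, namely for a bare section of $\reflect$. For generative
systems over at least two letters, and equations having the same variables on
both sides, we show that this gains nothing: sections exist for all $\T$ and $O$
just when the theory is linear-regular (Theorem~\ref{thm:sections}). The same
conclusion holds for every theory without constants, provided the normal forms
are to be closed under transitions. Some such proviso is needed, as
Example~\ref{ex:gap} shows.

We also examine the hypothesis on $\T$. Our positive results use only what we
call a \emph{splitting}: a natural, associative way of writing an element of a
coproduct of algebras as a formal expression in elements of the summands. This
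is strictly weaker than being linear exponential (Example~\ref{ex:weaker}). On
the category of sets we can say precisely what the difference is, namely
Jacobs' idempotency axiom (Theorem~\ref{thm:set}). This provides a converse to
the result of~\cite[\S3.2]{Garner} that linear exponential monads admit
hypernormalisation.

The special role of linear equations is familiar from a different problem, that
of lifting algebraic structure along a monoidal monad. This goes back to
Gautam~\cite{Gautam}; see~\cite{MM,DPS,PRSW,FTMH} for the general theory. The
proof of Theorem~\ref{thm:positive} is a dual form of the induction used there.
The functors $L_\bI$ in our converse are the operadic refinements
of~\cite{FTMH}, and our generic terms are a version of Joyal's generic
elements~\cite{Joyal}. Linear-regular theories are those which come from
symmetric operads; see~\cite{SZ}.

The paper is laid out as follows. Section~\ref{sec:comodels} defines behaviours
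and traces for comodels. Section~\ref{sec:splittings} introduces splittings,
and proves the positive result. Section~\ref{sec:theories} characterises the
theories which admit reification, and Section~\ref{sec:monads} deals with the
monads.

\section{Behaviours and traces for comodels}\label{sec:comodels}

\subsection{Theories}
All theories are finitary and single-sorted. Given a theory $\bS$ and a finite
set $n$, we write $S(n)$ for the set of terms in variables $(x_a)_{a\in n}$
modulo the equations, and $x\in S(1)$ for the variable. A function
$g\colon k\to n$ induces a renaming $g_*\colon S(k)\to S(n)$, which is injective
if $g$ is. We write $t(u_a)$ for substitution. Given $t\in S(k)$ and
$u_a\in S(m_a)$, we write $t\circ(u_a)\in S(\Sigma_a m_a)$ for substitution
with the variables of the $u_a$ kept disjoint. We call $\bS$ \emph{linear} or
\emph{linear-regular} if it has, in some signature, a presentation by equations
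of that kind.

A variable of $t\in S(k)$ is \emph{inessential} if replacing it by a fresh one
does not change $t$ as an element of $S(k+1)$. We write $\ess t\subseteq k$ for
the set of essential variables, and call $t$ \emph{full} if $\ess t=k$. The
term $g_*t$ depends only on the restriction of $g$ to $\ess t$, and
$\ess(g_*t)\subseteq g(\ess t)$, with equality when $g$ is injective.

\begin{Defn}
A theory is \emph{regular} if $x$ is full, each $t\in S(n)$ is in the image of
$S(\ess t)$, and $\ess t(u_a)=\bigcup_{a\in\ess t}\ess u_a$ for all
substitutions.
\end{Defn}

A theory presented by equations with the same variables on both sides is
regular, since the essential variables of a term are then those which occur
in it.

\subsection{Residual comodels and bimodels}
Throughout, $\T$ is a monad on a category $\C$ such that both $\C$ and the
category of algebras $\C^\T$ have finite coproducts. We write $F\dashv U$ for
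the free--forgetful adjunction, $\oplus$ for coproducts of algebras, and
$n\cdot X$ for copowers in either category. Kleisli maps are written $\kto$ and
their composition $\bullet$. For a finite family of algebras, the structure maps
$\alpha\colon FUX_a\to X_a$ induce a map
\[
q\colon T(\Sigma_a UX_a)\to U(\oplus_a X_a).
\]

A \emph{comodel} of $\bS$ in a category with finite coproducts is an object $X$
with maps $\dbr t\colon X\to n\cdot X$ for $t\in S(n)$, such that
$\dbr{x_a}=\iota_a$ and $\dbr{t(u_a)}=\langle\dbr{u_a}\rangle_a\circ\dbr t$. To
give one is to give such maps for the basic operations, satisfying the
equations. Following~\cite{GarnerStream}, a comodel in $\C^\T$ is a
\emph{bimodel}, and a comodel in the Kleisli category is a \emph{residual
comodel}. We write the structure of the latter as $\rho_t\colon Z\kto n\cdot Z$,
and take its homomorphisms to be maps of $\C$ which commute with the $\rho_t$.
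If $Z$ is a residual comodel, then $FZ$ is a bimodel.

\begin{Defn}
Let $O$ be a $\T$-algebra. The \emph{object of behaviours} $\Beh(O)$ is the
final residual comodel equipped with an output map to $UO$ in $\C$. The
\emph{object of traces} $\Tr(O)$ is the final bimodel equipped with an algebra
map $c$ to $O$. For a residual comodel $Z$ with outputs in $O$, the \emph{trace
map} $\tr\colon Z\to U\Tr(O)$ is the transpose of the unique bimodel map
$FZ\to\Tr(O)$ over $O$. The trace map of $\Beh(O)$ is called $\reflect$.
\end{Defn}

Trace maps commute with homomorphisms over $UO$, so $\tr$ is always the
behaviour map $Z\to\Beh(O)$ followed by $\reflect$. When $\bS$ is free on one
$A$-ary operation and $O$ is terminal, we recover the definitions
of~\cite[\S7]{Garner}. Allowing outputs in an algebra is usual in coalgebraic
determinisation~\cite{SBBR}.

We call $\T$ \emph{accessible} if it is an accessible monad on a locally
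presentable category. In this case $\Beh(O)$ and $\Tr(O)$ exist. Indeed, the
two categories in question are formed by inserters and equifiers of accessible
functors, and so are accessible~\cite[Chapter~2]{AR}. They have colimits,
computed on underlying objects. They are thus locally presentable, and have
final objects.

\begin{Defn}
A \emph{reification} of a bimodel $X$ is a residual comodel structure on $UX$
for which $\alpha\colon FUX\to X$ is a bimodel map; equivalently, for which
$q\circ\rho_t=\dbr t$ for all $t$. A section of $\reflect$ is \emph{hereditary}
if it is a homomorphism for some residual comodel structure on $U\Tr(O)$.
\end{Defn}

Informally, a section is hereditary when the successors of normal behaviours
are again normal. The next lemma isolates the argument
of~\cite[\S7.3]{Garner}.

\begin{Lemma}\label{lem:hered}
Suppose $\Beh(O)$ and $\Tr(O)$ exist. Then $\reflect$ has a hereditary section
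if and only if $\Tr(O)$ has a reification.
\end{Lemma}
\begin{proof}
Given a reification, let $\reify$ be its behaviour map. Since $\alpha$ is a
bimodel map over $O$, its trace map is $\alpha\eta=\id$; so
$\reflect\circ\reify=\id$. Conversely, let $s$ be a hereditary section. Then
$\alpha$ is the transpose of $\reflect\circ s$, and so is the composite of $Fs$
with the transpose of $\reflect$. Both are bimodel maps.
\end{proof}

\section{Splittings and reification}\label{sec:splittings}

\subsection{Splittings}
We first describe the structure on $\T$ that we shall use.

\begin{Defn}
A \emph{splitting} for $\T$ assigns to each finite family of algebras $(X_a)$ a
map $\theta_{(X_a)}\colon U(\oplus_aX_a)\kto\Sigma_aUX_a$, in such a way that:
\begin{enumerate}[(S1)]
\item $q\circ\theta=\id$;
\item $\theta$ is natural in families of algebra maps, and in bijections of the
index set;
\item $\theta=\eta$ for a singleton family;
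\item for each family of (possibly empty) families, we have
\[
\theta_{(X_{ab})_{a,b}}=\bigl(\Sigma_a\theta_{(X_{ab})_b}\bigr)\bullet
\theta_{(\oplus_bX_{ab})_a}.
\]
\end{enumerate}
Its value at free algebras is the \emph{hypernormalisation}
$\N\colon T(\Sigma_aA_a)\to T(\Sigma_aTA_a)$. The splitting is \emph{idempotent}
if $\N\circ\N=T(\Sigma_a\eta)\circ\N$. We call $\T$ \emph{co-affine} if $T0$ is
initial in $\C$.
\end{Defn}

Recall that a monad on a symmetric monoidal category $(\C,\otimes,I)$ is
\emph{linear exponential} if the monoidal structure is lifted to $\C^\T$, where
it is that of finite coproducts. There are then isomorphisms
$\varphi\colon T(\Sigma_aA_a)\to\otimes_aTA_a$. In particular $T0\cong I$, so
our use of ``co-affine'' agrees with that of~\cite{Garner}.

\begin{Lemma}\label{lem:linexp}
A linear exponential monad has the idempotent splitting
$\theta=\varphi^{-1}\circ\otimes_a\eta$.
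\end{Lemma}
\begin{proof}
We have $q\varphi^{-1}=\otimes_a\alpha$, which gives (S1), while (S2) and (S3)
are immediate. Under $\varphi$, the Kleisli extension of a sum of Kleisli maps
is the tensor product of their extensions. So $\varphi$ takes the right side of
(S4) to $\otimes_a\theta_{(X_{ab})_b}$, which becomes $\otimes_{a,b}\eta$ on
applying $\otimes_a\varphi$. This proves (S4). Idempotency, conjugated by
$\varphi$, is a tensor product of instances of
$\eta_{TTA}\circ\eta_{TA}=T\eta_{TA}\circ\eta_{TA}$.
\end{proof}

\begin{Lemma}\label{lem:inj}
A splitting for a co-affine monad is natural in injections of the index set.
\end{Lemma}
\begin{proof}
Let $k\subseteq n$ and let $(X_a)_{a\in n}$ be a family. We must show that the
splittings of this family and of its restriction to $k$ commute with the
inclusions of summands. By (S2), we may suppose $X_a$ initial for $a\notin k$.
Regard $X_a$ as the coproduct of a singleton family if $a\in k$, and of the
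empty family otherwise, and apply (S4). By (S3), and since $T0$ is initial in
$\C$, the map $\Sigma_a\theta$ there is the canonical isomorphism
$\Sigma_{a\in n}UX_a\cong\Sigma_{a\in k}UX_a$, and the result follows.
\end{proof}

\subsection{Reification for linear theories}

\begin{Thm}\label{thm:positive}
Let $\T$ have a splitting. Suppose that $\bS$ is linear-regular, or that $\bS$
is linear and $\T$ is co-affine. Then each bimodel $X$ has a reification
$X^\flat$, and each bimodel map $X\to Y$ is a homomorphism
$X^\flat\to Y^\flat$. Hence, whenever $\Beh(O)$ and $\Tr(O)$ exist, the
behaviour map $\reify$ of $\Tr(O)^\flat$ is a hereditary section of $\reflect$.
\end{Thm}
\begin{proof}
Fix a presentation of the stated kind. Write $\theta_n$ for the splitting at
$n$ copies of $X$. For a basic operation $f$ of arity $r$, put
$\rho_f=\theta_r\circ\dbr f$. We claim that
\begin{equation}\label{eq:lin}
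\rho_t=\theta_n\circ\dbr t
\end{equation}
for each formal term $t$ in which every variable of $n$ occurs exactly once.
For a variable this is (S3). If $t=f(t_1,\dots,t_r)$, then $n$ is the disjoint
union of the sets $n_a$ of variables of the $t_a$. Using induction, (S2) and
(S4) in turn, we have
\begin{align*}
\rho_t&=\bigl(\Sigma_a(\theta_{n_a}\circ\dbr{t_a})\bigr)\bullet(\theta_r\circ\dbr f)\\
&=\bigl((\Sigma_a\theta_{n_a})\bullet\theta_{(n_a\cdot X)_a}\bigr)
\circ(\oplus_a\dbr{t_a})\circ\dbr f=\theta_n\circ\dbr t.
\end{align*}
If $\T$ is co-affine, Lemma~\ref{lem:inj} extends~\eqref{eq:lin} to terms in
which each variable of $n$ occurs at most once. In either case,
\eqref{eq:lin} applies to both sides of each defining equation, so $\rho$ is a
residual comodel structure. It is a reification by (S1), and is functorial by
(S2). The last assertion is Lemma~\ref{lem:hered}.
\end{proof}

\subsection{Examples}
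We write $\mathsf D$ for the finitely supported distribution monad on $\Set$.
It is co-affine and linear exponential~\cite[\S4.2]{Garner}. For the free theory
on an $A$-ary operation, $\Tr(1)$ is the convex space of probability measures on
$A^{\mathbb N}$, whose co-operation chooses a first letter and conditions on
it~\cite[\S7.5]{Garner}.

\begin{Ex}
Take one operation $f$ of arity $A+1$, whose last argument signals termination.
The equation $f(\vec x,f(\vec y,z))=f(\vec x,z)$ says that a system which has
terminated stays terminated. It is linear, so Theorem~\ref{thm:positive} applies
for every co-affine linear exponential monad.
\end{Ex}

\begin{Ex}
Take one $A$-ary operation subject to the linear-regular equation
\[
f\bigl(f(x_{ab})_{b}\bigr)_{a}=f\bigl(f(x_{ab})_{a}\bigr)_{b}.
\]
The residual comodels for $\mathsf D$ are exchangeable coalgebras in the sense
of~\cite{JS}. In any bimodel, the probability of a word is unchanged by
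transposing adjacent letters. Conversely, the exchangeable measures are closed
under conditioning and satisfy the equation. So they constitute $\Tr(1)$, and
$\reify$ realises such a measure by the exchangeable system which samples a
letter and passes to the posterior.
\end{Ex}

\begin{Ex}
Take one binary operation with $f(x,x)=x$. In a residual comodel for
$\mathsf D$, a transition cannot change the state, so each state emits an
independent and identically distributed stream. On the other hand,
$D\{0,1\}$ is a bimodel under the convex map with
$\delta_i\mapsto\iota_i(\delta_i)$, and its midpoint emits $000\dots$ or
$111\dots$ with equal probability. So $\reflect\colon\Beh(1)\to\Tr(1)$ is not
even surjective.
\end{Ex}

\begin{Ex}\label{ex:weaker}
Let $\T$ be the monad on $\Set$ for commutative semigroups satisfying
$x^2y=xy$. Here $TA$ is the disjoint union of $A$ and its set of non-empty
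finite subsets: this is non-determinism which remembers whether a choice was
made. In any algebra $X$, squaring is a retraction onto the semilattice $EX$ of
idempotents, and $xy=x^2y^2$. It follows that
\[
U(\oplus_{a\in n}X_a)=\sum_{a\in n}X_a+\sum_{J\subseteq n,\ |J|\geqslant2}\ \prod_{a\in J}EX_a ,
\]
where two elements are multiplied by squaring them and multiplying
componentwise. Let $\theta$ send an element of $X_a$ to the corresponding
variable, and a tuple $(e_a)_{a\in J}$ to the formal product of its entries.
Axioms (S1)--(S3) are clear. Both sides of (S4) send a single element to the
corresponding variable, and a tuple to the formal product of all its entries.

Thus $\T$ is co-affine with a splitting. But it is not linear exponential for
any monoidal structure, since the size of $U(X\oplus 1)$ is not determined by
$UX$. It is $5$ for the two-element semilattice, and $4$ for the two-element
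semigroup with constant multiplication.
\end{Ex}

\section{The theories which admit reification}\label{sec:theories}

We now prove the converse of Theorem~\ref{thm:positive}. We shall construct a
generic bimodel, whose reifications are rules for writing each term as a
renaming of one with its variables separated. We begin by showing how such a
rule yields a linear presentation.

\subsection{Recognising linear theories}
Let $\bI$ be either the category $\Bij$ of finite sets and bijections, or the
category $\Inj$ of finite sets and injections. Let $L_\bI(n)$ be the set of
pairs $[w,g]$, with $w\in S(k)$ and $g\colon k\to n$, modulo the relations
$[i_*w,g]=[w,gi]$ for $i$ in $\bI$. This is functorial in $n$ by
postcomposition, and $\varepsilon[w,g]=g_*w$ defines a natural map
$L_\bI\to S$. There is a substitution operation
\begin{equation}\label{eq:subst}
[w,g]\bigl([w_a,g_a]\bigr)_{a\in n}
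=\bigl[\,w\circ(w_{g(j)})_{j\in k},\ \langle g_{g(j)}\rangle_{j\in k}\,\bigr].
\end{equation}

\begin{Defn}
An \emph{$\bI$-linearisation} of $\bS$ is a natural map
$\lambda\colon S\to L_\bI$ with $\varepsilon\lambda=\id$. It is
\emph{multiplicative} if $\lambda(x)=[x,\id]$ and $\lambda$ preserves
substitution.
\end{Defn}

A $\Bij$-linearisation induces an $\Inj$-linearisation by passage to the
quotient. For either kind, we put
\[
P(k)=\{\,t\in S(k):\lambda(t)=[t,\id]\text{ in }L_\Inj(k)\,\}.
\]
If $\lambda(t)=[w,g]$, we define the \emph{multiplicity} $m(t)\in\mathbb N^n$ by
$m(t)_a=|g^{-1}(a)\cap\ess w|$. This does not depend on the representative. By
naturality, $m(h_*t)$ is obtained by summing $m(t)$ over the fibres of $h$; in
particular, its total $|m(h_*t)|$ is $|m(t)|$. Since $t=g_*w$, we have
$m(t)_a\geqslant1$ for all $a\in\ess t$.

In a regular theory, we call $t$ \emph{generic} if it is full and if, whenever
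$t=g_*w$ with $w$ full, the function $g$ is bijective.

\begin{Lemma}\label{lem:recog}
Let $\lambda$ be a linearisation of $\bS$.
\begin{enumerate}[(i)]
\item Each term is $g_*w$ for some $w\in P$. For $i$ injective, $i_*t\in P$ if
and only if $t\in P$.
\item If $P$ contains $x$ and is closed under $\circ$, then $\bS$ is linear.
\item If $\bS$ is regular, the generic terms are the full terms in $P$. If they
include $x$ and are closed under $\circ$, then $\bS$ is linear-regular.
\end{enumerate}
\end{Lemma}
\begin{proof}
We first show that $t\in P$ if and only if all $m(t)_a\leqslant1$. One
direction is clear. For the other, let $\lambda(t)=[w,g]$ with $g\colon k\to n$
injective on $\ess w$. Define an injection $h\colon k\to k+n$ to be $\iota_2g$
on $\ess w$ and $\iota_1$ elsewhere. Then $\langle g,\id\rangle h=g$ and
$h_*w=(\iota_2)_*t$, so that in $L_\Inj(n)$ we have
\[
[w,g]=[h_*w,\langle g,\id\rangle]=[(\iota_2)_*t,\langle g,\id\rangle]=[t,\id].
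\]

This gives the second part of (i). For the first, let $\lambda(t)=[w,g]$. Then
$t=g_*w$ and $|m(w)|=|m(t)|=|\ess w|$. As $m(w)$ is positive on $\ess w$, it is
the characteristic function of $\ess w$, and so $w\in P$.

For (ii), take an operation symbol $\bar t$ for each $t\in P$, with the
equations
\[
\bar x(y)=y,\qquad
\bar t\bigl(\bar u_a(\vec y_a)\bigr)_a=\overline{t\circ(u_a)}\,(\vec y_a)_a,\qquad
\overline{i_*t}\,(y_b)_b=\bar t(y_{i(a)})_a
\]
for $t,u_a\in P$ and $i$ injective, where the lists $\vec y_a$ are disjoint.
These equations are linear and valid in $\bS$. The first two reduce each formal
term to the form $\bar w(x_{g(a)})_a$, and by (i), every term of $\bS$ is
represented in this way. Suppose two such forms have the same value
$g_*w=g'_*w'$. Applying $\lambda$ gives $[w,g]=[w',g']$, so the two pairs are
joined by a zigzag of injections. By (i), all terms in the zigzag lie in $P$, so
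each step is an instance of the third equation. Thus we have presented $\bS$.

For (iii), let $t\in P$ be full, and $t=g_*w$ with $w$ full. Then $m(t)$ is
constantly $1$ and $m(w)$ is everywhere positive, so each fibre of $g$ is a
singleton. Thus $t$ is generic. By (i) and regularity, each term is a renaming
of a full term in $P$; so conversely, generic terms lie in $P$. Now repeat the
proof of (ii), using only generic terms and bijections $i$, so that the
equations are linear-regular. It remains to see that if $[w,g]=[w',g']$ with
$w,w'$ full, then the two pairs differ by a bijection. But any pair $(w,g)$ has
a unique restriction to $\ess w$, and a step in a zigzag changes this
restriction only by a bijection.
\end{proof}

For a $\Bij$-linearisation with $\lambda(t)=[w,g]$, we also have the
\emph{degree} $d(t)_a=|g^{-1}(a)|$.

\begin{Lemma}\label{lem:regular}
If $\bS$ has a $\Bij$-linearisation such that $d(x)=1$ and
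$d(t(u_a))=\sum_a d(t)_a\,d(u_a)$ for all substitutions, then $\bS$ is regular.
\end{Lemma}
\begin{proof}
If $a\in\ess t$ then $d(t)_a>0$. If $a\notin\ess t$, then $t$ is unchanged on
replacing $x_a$ by a fresh variable, so $d(t)_a=0$ by naturality. Thus, if
$\lambda(t)=[w,g]$, the image of $g$ is exactly $\ess t$. Hence $t=g_*w$ comes
from $S(\ess t)$, and the other two conditions follow on taking supports of
degrees.
\end{proof}

\subsection{The generic bimodel}
Let $\cS$ be the category of finite sets with $\cS(a,n)=S(n)^a$, composed by
substitution; disjoint union is its coproduct. Let
$\V=[\cS^{\mathrm{op}},\Set]$ carry the corresponding Day
convolution~\cite{Day}. Thus $\otimes$ preserves colimits in each variable, the
Yoneda embedding satisfies $y(k)\otimes y(n)\cong y(k+n)$, and the unit is
$I=y(0)$. An element of $Z^{\otimes r}(a)$ is represented by elements
$z_j\in Z(a_j)$ and a map $W\in\cS(a,\Sigma_{j\in r}a_j)$, modulo
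\begin{equation}\label{eq:coend}
[W;(\phi_j^*z_j)_j]=[(\Sigma_j\phi_j)W;(z_j)_j].
\end{equation}
Since $0$ is initial in $\cS$, we have $Z^{\otimes r}(0)=Z(0)^r$.

In the category of commutative monoids in $\V$, the tensor product is the
coproduct~\cite{Fox}. This category is monadic over $\V$, and also over the
coslice $I/\V$. We so obtain two accessible linear exponential monads
$\T_\Bij$ on $\V$ and $\T_\Inj$ on $I/\V$, given by the symmetric algebra and the
infinite symmetric product:
\[
T_\bI Z=\colim_{r\in\bI}Z^{\otimes r}.
\]
The second is co-affine. In both cases, $T_\bI(n\cdot Z)\cong(T_\bI Z)^{\otimes n}$
is the colimit of the $Z^{\otimes r}$ over the category of functions
$g\colon r\to n$ and maps of $\bI$ over $n$. We write its elements as
$[W;(z_j)_{j\in r};g]$.

Each object of $\cS$ is a commutative monoid under its codiagonal, and each map
is a homomorphism. So $X=y(1)$ is a commutative monoid with $n\cdot X=y(n)$,
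and the maps $\dbr t=y(t)$ make it a bimodel for either monad. We call $X$ the
\emph{generic bimodel}. As $X^{\otimes r}(1)=S(r)$, we have
\[
T_\bI(n\cdot X)(1)=L_\bI(n),
\]
and under this identification $q$ is $\varepsilon$.

\begin{Thm}\label{thm:main}
Let $\bS$ be any finitary theory.
\begin{enumerate}[(i)]
\item Every bimodel of $\bS$, for every linear exponential monad, has a
reification if and only if $\bS$ is linear-regular.
\item Every bimodel of $\bS$, for every co-affine linear exponential monad, has
a reification if and only if $\bS$ is linear.
\end{enumerate}
\end{Thm}
\begin{proof}
Sufficiency follows from Lemma~\ref{lem:linexp} and Theorem~\ref{thm:positive}.
For necessity, suppose that $X$ has a reification for $\T_\bI$. By the Yoneda
lemma, Kleisli maps $X\kto n\cdot X$ are elements of $L_\bI(n)$. (When
$\bI=\Inj$, preservation of the point is automatic, since $T_\Inj(n\cdot X)(0)$
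is a singleton.) The extension of a Kleisli map out of $n\cdot X$ is a monoid
map, and so acts on the component $X^{\otimes r}$ at $g$ by the tensor product
of the maps indexed by the $g(j)$. Hence Kleisli composition
is~\eqref{eq:subst}, and the reification is a multiplicative
$\bI$-linearisation $\lambda$.

Now $x\in P$; and if $t$ and the $u_a$ are in $P$, then
\[
\lambda(t\circ(u_a))=[t,\id]\bigl([u_a,\iota_a]\bigr)_a=[t\circ(u_a),\id]
\]
in $L_\Inj$. So $\bS$ is linear by Lemma~\ref{lem:recog}(ii), which proves (ii).
If $\bI=\Bij$, then $\bS$ is also regular by Lemma~\ref{lem:regular}. Full terms
are then closed under $\circ$, and Lemma~\ref{lem:recog}(iii) proves (i).
\end{proof}

\subsection{Sections of the reflection map}
A section of $\reflect$ carries less information than a reification of every
bimodel. To see what can be extracted from one, we take $\T=\T_\bI$, and take
the algebra of outputs to be $X$ itself. Let $Y=\Tr(X)$. By finality there is a
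bimodel map $X\to Y$ which is a section of $c$; let $y_0\in Y(1)$ be the image of
$x\in X(1)$.

Let $Z$ be a residual comodel with output map $p=c\circ\tr\colon Z\to X$. Call
$z\in Z(1)$ \emph{basic} if $\tr(z)=y_0$. If $\reflect$ has a section, then
$\Beh(X)$ has a basic element. For basic $z$, we define
\[
\lambda_z(t)=T(n\cdot p)(\rho_tz)\in L_\bI(n)\qquad(t\in S(n)).
\]
This is natural in $n$, and
$\varepsilon\lambda_z(t)=c^{\otimes n}(\dbr ty_0)=t$. So $\lambda_z$ is a
linearisation, and $\lambda_z(x)=[x,\id]$. It need not be multiplicative, but
its existence is already a strong constraint.

\begin{Prop}\label{prop:idem}
Suppose $\reflect$ has a section for all accessible co-affine linear
exponential monads and all $O$. Then every term $t$ of positive arity with
$t(x,\dots,x)=x$ is a projection.
\end{Prop}
\begin{proof}
For $\lambda_z$ as above, $|\ess t|\leqslant|m(t)|=|m(x)|\leqslant1$. Choosing
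$a$ with $\ess t\subseteq\{a\}$, we have $t=t(x_a,\dots,x_a)=x_a$.
\end{proof}

This rules out, for example, the theories of semilattices, of groups, and of a
memory cell with at least two values. In two general situations we can give the
exact condition.

\begin{Thm}\label{thm:sections}
\leavevmode
\begin{enumerate}[(i)]
\item Suppose $S(0)=\emptyset$. Then $\reflect$ has a hereditary section, for
all accessible linear exponential monads and all $O$, if and only if $\bS$ is
linear-regular.
\item Suppose $\bS$ is presented by operations of arity at least $2$, and
equations with the same variables on both sides. Then $\reflect$ has a section,
for all accessible co-affine linear exponential monads and all $O$, if and only
if $\bS$ is linear-regular.
\end{enumerate}
\end{Thm}
\begin{proof}
Sufficiency is Theorem~\ref{thm:positive}. For necessity in (i), take
$\bI=\Bij$, and let $Z$ be $Y$ with the reification given by
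Lemma~\ref{lem:hered}, so that $\tr=\id$. In (ii), take $\bI=\Inj$ and
$Z=\Beh(X)$. In both cases, $Z$ has a basic element and $S(0)=\emptyset$.

\emph{Step 1: $Y(0)$ is a singleton.} There are no maps $a\to0$ in $\cS$ for
$a\neq0$. So there is a subpresheaf $Y_0\subseteq Y$ with value $Y(0)$ at $0$
and empty elsewhere. It is a submonoid, and $Y_0^{\otimes n}$ is the part of
$Y^{\otimes n}$ lying at $0$; so $Y_0$ is a sub-bimodel. The initial monoid $I$
is a singleton at $0$ and empty elsewhere, and the unique maps $Y_0\to I\to Y$
are bimodel maps. Their composite has the same output as the inclusion, because
$X(0)$ is a singleton. By finality the two are equal, and $Y(0)$ contains only
the unit.

\emph{Step 2: $\bS$ is regular.} In (ii), this is part of the hypothesis. In
(i), the presheaf $T(n\cdot Y)$ is the coproduct of its homogeneous parts,
indexed by $\mathbb N^n$. Every element of $Y$ restricts to the unique element
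of $Y(0)$. So $\rho_t$ lands in a single summand, which must be that indexed by
the degree $d(t)$ of $\lambda_{y_0}$. From
$\rho_{t(u_a)}=\langle\rho_{u_a}\rangle_a\bullet\rho_t$ we obtain
$d(t(u_a))=\sum_ad(t)_ad(u_a)$, and Lemma~\ref{lem:regular} applies. Note that,
in both cases, every element of $S(1)$ is now full.

\emph{Step 3: the action of a generic term.} Let $z$ be basic and
$t\in S(k)$ generic. Write $\rho_tz=[W;(z_j)_j;g]$ with $z_j\in Z(a_j)$.
By~\eqref{eq:coend} and regularity, we may suppose that $W$ is full. Let
$v_{jl}\in S(1)$, for $l\in a_j$, be the components of $p(z_j)$. The term
$W\circ(v_{jl})$ is full, and as $\varepsilon\lambda_z(t)=t$, the renaming
$(j,l)\mapsto g(j)$ takes it to $t$. By genericity this renaming is bijective.
So we can write
\begin{equation}\label{eq:step}
\rho_tz=[W;z_1,\dots,z_k,e_1,\dots,e_s;g],
\end{equation}
where $W\in S(k)$, each $z_a\in Z(1)$ is sent by $g$ to the summand $a$, and
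each $e_j$ is in $Z(0)$. By Step~1, each $\tr(e_j)$ is the unit. Since the
transpose of $\tr$ is a bimodel map, we obtain
\begin{equation}\label{eq:trace}
[W;\tr z_1,\dots,\tr z_k]=\dbr ty_0=[t;y_0,\dots,y_0]\qquad\text{in }Y^{\otimes k}(1).
\end{equation}

\emph{Step 4: in~\eqref{eq:step} we may take $W=t$ and each $z_a$ basic.} In
(i), we have $\tr=\id$, so it suffices to apply to~\eqref{eq:trace} the map
$Y^{\otimes k}\to T(k\cdot Y)$ which adjoins the elements $e_j$.

In (ii), let $(W';y_1,\dots,y_k)$, with $y_a\in Y(b_a)$, be any representative of
the element~\eqref{eq:trace}. Applying $c$ and arguing as in Step~3, we see that
$W'$ has exactly one essential variable $l_a$ in each block $b_a$. Moreover
$t=W''\circ(v_a)$, where $W''$ is the restriction of $W'$ to these variables and
$v_a=c(y_a)_{l_a}$. If some $v_a\neq x$, then it is represented by a formal term
with at least two occurrences of $x$. Replacing one of them by a fresh variable
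exhibits $t$ as a renaming of a full term in $k+1$ variables, which is
impossible. So each $v_a=x$ and $W''=t$. In particular, $W=t$.

We claim that the elements $l_a^*y_a\in Y(1)$ are independent of the
representative. Consider an instance of~\eqref{eq:coend}, relating
$y_a=\phi_a^*y'_a$ to $y'_a$, with distinguished variables $l_a$ and $l'_a$. By
regularity, the term $(\phi_a)_{l_a}$ has $l'_a$ as its only essential
variable, so is $v(x_{l'_a})$ for some $v\in S(1)$. Then
\[
x=c(y_a)_{l_a}=v\bigl(c(y'_a)_{l'_a}\bigr)=v(x).
\]
Thus $\phi_al_a=l'_a$ in $\cS$, which proves the claim. Applied to the two sides
of~\eqref{eq:trace}, it gives $\tr z_a=y_0$.

\emph{Step 5: conclusion.} Let $t$ and $u_1,\dots,u_k$ be generic, and $z$ basic.
Apply Step~4 to $t$ at $z$, and then to each $u_a$ at $z_a$. The co-operations
take each $e_j$ to a formal product of elements of $Z(0)$. So
$\rho_{t\circ(u_a)}z$ has the form~\eqref{eq:step}, with the term $t\circ(u_a)$
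and with basic elements. On applying $p$, the elements of $Z(0)$ contribute only
unused variables, and so $\lambda_z(t\circ(u_a))=[t\circ(u_a),\id]$ in $L_\Inj$.
Thus $t\circ(u_a)$ is full and in $P$, and so is $x$. By
Lemma~\ref{lem:recog}(iii), both are generic and $\bS$ is linear-regular.
\end{proof}

The word ``hereditary'' cannot be removed from (i).

\begin{Ex}\label{ex:gap}
Let $\bS$ have a unary operation $v$ and a binary operation $u$, with
$v(u(x,y))=v(x)$. In the model $\{0,1\}^2$ with $v(a,b)=(a,0)$ and
$u((a,b),(a',b'))=(a,b')$, both operations depend on all their variables. So
$\bS$ is not regular, and hence not linear-regular.

Nonetheless, $\reflect$ has a section whenever $\T$ has a splitting. Let
$Y=\Tr(O)$ and $Z=UY+UY$, and let $h=\langle\id,\dbr v\rangle\colon Z\to UY$.
Let $\rho_v$ be the map $\iota_2h$ of $\C$. On the first summand of $Z$, let
$\rho_u$ be $\theta\circ\dbr u$, with the next states placed in the first
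summand. On the second, let it be the restriction of the first coprojection
$Z\to2\cdot Z$. The equation holds because $\rho_v$ lands in the second summand.
The transpose of $h$ is a bimodel map, by (S1) and the equation
$\dbr u\dbr v=\iota_1\dbr v$ in $Y$. So $Z$, with output $ch$, has trace map
$h$, and its behaviour map restricted to the first summand is a section of
$\reflect$.
\end{Ex}

\section{The monads which admit reification}\label{sec:monads}

\subsection{Generative systems}
For a monad on $\Set$ each map $q$ is surjective. So for a theory with no
equations, the axiom of choice gives a reification of every bimodel. In that
case the content of Garner's theorem lies in the functoriality of
$(-)^\flat$, and for this there is a simple exact condition, valid in any $\C$.

\begin{Prop}\label{prop:generative}
Let $\bS$ be free on one $A$-ary operation. The bimodels admit reifications for
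which every bimodel map is a homomorphism if and only if
$q\colon T(A\cdot UX)\to U(A\cdot X)$ has a section natural in the algebra $X$.
\end{Prop}
\begin{proof}
Given a natural section, compose it with the co-operation. Conversely, for any
algebra $X$, make $W=A\cdot X$ a bimodel via
$\sigma=\oplus_a\iota_a\colon W\to A\cdot W$; this is functorial in $X$. Let
$\rho$ be its reification and $\nabla\colon W\to X$ the codiagonal. Then
$\theta=T(A\cdot U\nabla)\circ\rho$ is natural in $X$, and
$q\theta=(A\cdot\nabla)\sigma=\id$.
\end{proof}

\subsection{Linear exponential monads on sets}
We finally locate linear exponential monads among those with a splitting. A
monad on $\Set$ is \emph{non-degenerate} if its unit is injective.

\begin{Thm}\label{thm:set}
A non-degenerate monad on $\Set$ is linear exponential, for some symmetric
monoidal structure, if and only if it has an idempotent splitting.
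\end{Thm}
\begin{proof}
One direction is Lemma~\ref{lem:linexp}. Given an idempotent splitting, put
$I=T0$ and
\[
A\otimes B=\{\,t\in T(A+B):\N(t)=T(\eta+\eta)(t)\,\}.
\]
This is a subfunctor of $T(A+B)$. For algebras $X,Y$ and $t\in T(UX+UY)$,
naturality gives $\theta(qt)=T(\alpha+\alpha)(\N t)$. By idempotency this lies in
$UX\otimes UY$, and if $t\in UX\otimes UY$, it equals $t$. With (S1), we see that
$\theta$ is a bijection
\begin{equation}\label{eq:bij}
U(X\oplus Y)\cong UX\otimes UY ,
\end{equation}
whose inverse is the restriction of $q$.

Let $E(A_1,\dots,A_n)$ be a bracketed tensor product of the sets $A_a$, in any
order and possibly with copies of $I$ inserted. There is a natural
\emph{flattening} map $E(A_1,\dots,A_n)\to T(\Sigma_aA_a)$, obtained by Kleisli
composition from the inclusions $A\otimes B\kto A+B$ and the identity
$I\kto 0$. We claim that it is injective, with image independent of $E$.

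Suppose first that each $A_a$ underlies an algebra $X_a$. Then~\eqref{eq:bij}
identifies $E(A_1,\dots,A_n)$ with $U(\oplus_aX_a)$, and (S2)--(S4) identify
flattening with $\theta_{(X_a)}$. So the claim holds in this case. It passes to
retracts: injectivity because $E$ preserves split monomorphisms, and
independence of the image because $E$ preserves split epimorphisms. Every
non-empty set $A$ is a retract of $TA$, and if $T0=\emptyset$ then $\emptyset$
underlies an algebra.

There remains the case where $T0\neq\emptyset$ and some $A_a$ is empty. Here it
suffices, by symmetry, to show that $\emptyset\otimes B=\emptyset$ for all $B$.
If not, there is some $t\in\emptyset\otimes1\subseteq T1$. Choose
$e\colon1\to T0$, and let $t'$ be the image of $t$ in $I\otimes T0$ under $e$.
Its flattening is $(Te)(t)$, which by the first case and (S3) lies in
$\eta(T0)$. Mapping back to $T1$, we see that $t$ is the variable. So
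$\eta(\iota_2e)=t'$ lies in $T0\otimes T0$, and by symmetry so does
$\eta(\iota_1e)$. These two elements have the same image under $q$, as the two
coprojections of the initial algebra into its copower agree.
By~\eqref{eq:bij} they are equal, contradicting non-degeneracy.

This proves the claim. We now define the associativity, unit and symmetry
constraints to be the unique bijections which commute with flattening. They are
natural and coherent, as flattening is natural and injective. Since flattening
restricts to $\theta$ on algebras, the bijections~\eqref{eq:bij} make $U$ a
strong symmetric monoidal functor from $(\Set^\T,\oplus)$ to $(\Set,\otimes)$.
Transporting algebra structures along them lifts $\otimes$ to the coproduct of
algebras, as required.
\end{proof}

\subsection{Concluding remarks}
Theorem~\ref{thm:main} settles, for all finitary theories, when reification in
Garner's sense is available for all linear exponential monads. For bare
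sections of $\reflect$, our answer is complete only for the theories of
Theorem~\ref{thm:sections}(ii). Beyond these we have the obstruction of
Proposition~\ref{prop:idem}, while Example~\ref{ex:gap} shows that the answer
must differ from that for reifications. We also do not know whether constants
can be allowed in Theorem~\ref{thm:sections}(i).

Our necessity proofs use a monad on a category built from the theory and, for
sections, a non-trivial algebra of outputs. We have not classified the theories
which admit reification for one fixed monad, such as $\mathsf D$, or sections
for the terminal algebra of outputs alone.

\end{document}
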